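\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Unitary evolution and the Dirac equation from Maximum Caliber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maximum Caliber (MaxCal) returns the Lagrangians of quantum fields if their terms are supplied as constraints. We show that the free wave equations follow from constraints that contain no Lagrangian. We consider a real field of bounded mean square that can be predicted one step forward and one step backward with a given accuracy, by unknown and possibly nonlinear rules, and we find all its path distributions of maximum caliber. In each of them the mean field evolves linearly and, up to a scalar damping, unitarily. Feynman's sum over paths is an exact two-time correlation of such a distribution. If the rules are local and homogeneous, and ties are broken by the caliber of the field's increments, two further numbers select the Dirac equation in the continuum limit. The anticommutation relations, spin $1/2$ and Lorentz invariance are consequences of the maximization. So are the Klein-Gordon equation, the Schr\"odinger limit, and the equality of rest energy and inertial mass.
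\end{abstract}

\maketitle

\section{Introduction}

The \textit{Principle of Maximum Caliber} (MaxCal) assigns to the trajectories of a system the distribution of largest entropy that agrees with what is known about them \cite{jaynes,presse}. It yields Newton's second law \cite{gonzalez}, and its exponential weights resemble those of the path integral \cite{davis,feynman}. General \cite{general} carried the principle over to quantum fields and obtained the Klein-Gordon, Dirac and Schr\"odinger Lagrangians. As he points out, his constraints were read off from those Lagrangians. His construction is also formal: the Klein-Gordon action $A$ is an indefinite quadratic form, so the weight $e^{-A}$ cannot be normalized. He left open whether MaxCal probabilities and Feynman amplitudes are linked by more than an analogy.

Later inferential approaches reach quantum dynamics with the help of principles other than entropy maximization. Entropic dynamics requires the flow to preserve a symplectic form and a metric \cite{caticha}, or to conserve an energy \cite{nawaz}. Luiz and de Oliveira add rules for combining alternatives whose actions cannot be resolved \cite{luiz}. Stamatova and Vedral start from quantum channels, which are already linear. They find that their spacetime entropy does not single out unitary evolution, and they maximize a negativity instead \cite{stamatova}.

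For the Dirac equation, the closest results concern quantum walks. D'Ariano and Perinotti derive it from linearity, unitarity, locality, homogeneity and isotropy, with a minimal number of components \cite{dariano}. Mlodinow and Brun assume a unitary walk of product form, parity symmetry, and a condition equivalent to the anticommutation of the velocity matrices \cite{mlodinow}. Some such input is needed, because a local unitary walk with more than two components need not have a relativistic limit \cite{farrelly}.

In the next section we show that linearity and unitarity follow from maximizing the ordinary Shannon caliber under two kinds of constraint, neither of which specifies a law of motion. We then give an identity between the resulting probabilities and Feynman amplitudes.

In the section after that we add locality and homogeneity, and use the caliber of the increments to choose among the maxima. The only optimal continuum limit is the Dirac equation, or several copies of it. Thus linearity, unitarity and (in the continuum) isotropy, which are postulates in Ref.~\cite{dariano}, become conclusions, and no minimality assumption is made.

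\section{Unitary evolution as a consequence of MaxCal, and its relation to Feynman amplitudes}
\label{sec:unitary}

Let the state of a system be a vector $\psi\in\mathbb R^N$, for instance the values of a field on a lattice. A path is a sequence $(\psi_0,\dots,\psi_T)$, with $T\geq1$. The caliber of a probability density $p$ on paths is
\begin{equation}
 S[p]=-\int p\ln p\;d\psi_0\cdots d\psi_T .
\end{equation}
We suppose that only the following is known:
\begin{enumerate}
\item The mean square of the field is bounded. By a choice of units, the bound is $1$ per component.
\item Each state can be predicted from the preceding one, and retrodicted from the following one, with an overall mean square error of at most $\sigma^2$ per component, where $0<\sigma<1$.
\end{enumerate}
In formulas, we require
\begin{equation}
 \av{|\psi_t|^2}\le N,\qquad t=0,\dots,T, \label{C1}
\end{equation}
and that there exist measurable maps $f_t,g_t:\mathbb R^N\to\mathbb R^N$ with
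\begin{multline}
 \frac1{2T}\sum_{t=1}^T\Big\langle|\psi_t-f_t(\psi_{t-1})|^2\\
 +|\psi_{t-1}-g_t(\psi_t)|^2\Big\rangle\le N\sigma^2 . \label{C2}
\end{multline}
The maps are not given. They need not be linear, continuous or invertible, and no relation between $f_t$ and $g_t$ is imposed. The sum of forward and backward errors is borrowed from Burg's method of spectral analysis \cite{burg}, where the predictors are taken to be linear.

We write $r=\sqrt{1-\sigma^2}$ and $G_\sigma(x)=(2\pi\sigma^2)^{-N/2}e^{-|x|^2/2\sigma^2}$. Our aim is to prove the following.

\begin{result}\label{R1}
(a) Under Eqs.~(\ref{C1}) and (\ref{C2}), the largest caliber is
\begin{equation}
 S_{\max}=\frac N2\ln(2\pi e)+\frac{NT}2\ln(2\pi e\sigma^2). \label{Smax}
\end{equation}
(b) It is attained exactly by the densities
\begin{equation}
 p_O=G_1(\psi_0)\prod_{t=1}^TG_\sigma(\psi_t-rO_t\psi_{t-1}), \label{pO}
\end{equation}
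where $O_1,\dots,O_T$ are orthogonal matrices. For such a density, Eq.~(\ref{C2}) forces $f_t(x)=rO_tx$ almost everywhere.

(c) At fixed $N$, $T$ and $\sigma$, if admissible densities $p_j$ have $S[p_j]\to S_{\max}$, then their $L^1$ distance to the family (\ref{pO}) tends to zero.
\end{result}

We begin with the upper bound, using relative entropy as in the proof of Burg's theorem by Choi and Cover \cite{choi}. Given an admissible $p$ and its maps, define two normalized densities, one built forward in time and one backward:
\begin{align}
 q_f&=G_1(\psi_0)\prod_{t=1}^TG_\sigma\big(\psi_t-f_t(\psi_{t-1})\big),\\
 q_g&=G_1(\psi_T)\prod_{t=1}^TG_\sigma\big(\psi_{t-1}-g_t(\psi_t)\big).
\end{align}
Taking logarithms and using the constraints gives $-\frac12\av{\ln q_f+\ln q_g}\le S_{\max}$. In terms of the relative entropy $D(p\|q)=\int p\ln(p/q)$, this says that
\begin{equation}
 S[p]\le S_{\max}-\tfrac12D(p\|q_f)-\tfrac12D(p\|q_g). \label{deficit}
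\end{equation}
Hence $S\le S_{\max}$, and equality requires $p=q_f=q_g$ almost everywhere.

Next we check that $p_O$ reaches the bound. It is the distribution of the chain
\begin{equation}
 \psi_t=rO_t\psi_{t-1}+\sigma\xi_t, \label{chain}
\end{equation}
where $\psi_0,\xi_1,\dots,\xi_T$ are independent standard Gaussian vectors. Since $r^2+\sigma^2=1$, every $\psi_t$ is standard Gaussian. With $f_t=rO_t$ the forward error is $\sigma\xi_t$. With $g_t=rO_t^\tp$ the backward error is $\sigma^2\psi_{t-1}-r\sigma O_t^\tp\xi_t$, whose variance per component is $\sigma^4+r^2\sigma^2=\sigma^2$. So $p_O$ is admissible, and the chain rule for entropy gives $S[p_O]=S_{\max}$.

We now show that there are no other maxima. If $p=q_f=q_g$, then $\psi_0$ has density $G_1$. Assume inductively that $\psi_{t-1}$ has density $G_1$. The joint density of $(x,y)=(\psi_{t-1},\psi_t)$ can be computed from $q_f$ or from $q_g$, so
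\begin{equation}
 G_1(x)\,G_\sigma\big(y-f_t(x)\big)=\nu(y)\,G_\sigma\big(x-g_t(y)\big) \label{twoforms}
\end{equation}
almost everywhere, where $\nu$ is the density of $\psi_t$. That Gaussian conditionals of constant variance force linear regressions goes back to Bhattacharyya \cite{bhattacharyya,gelman}, and a similar fact is used in causal inference \cite{hoyer}. The version we need has a short proof. The left side of Eq.~(\ref{twoforms}) is positive, so we may take logarithms and find
\begin{equation}
 y\cdot f_t(x)-x\cdot g_t(y)=u(x)+v(y)
\end{equation}
for some finite functions $u$ and $v$. By Fubini's theorem we can choose affinely independent points $y_0,\dots,y_N$ at each of which this holds for almost every $x$. Subtracting the equation at $y_0$ from the one at $y_i$ gives
\begin{multline}
 (y_i-y_0)\cdot f_t(x)=x\cdot\big[g_t(y_i)-g_t(y_0)\big]\\
 +v(y_i)-v(y_0).
\end{multline}
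The vectors $y_i-y_0$ form a basis. Therefore $f_t(x)=Cx+h$ almost everywhere, for some matrix $C$ and vector $h$.

Substituting this in Eq.~(\ref{twoforms}) and comparing the terms quadratic in $x$, we obtain
\begin{equation}
 I+\sigma^{-2}C^\tp C=\sigma^{-2}I .
\end{equation}
Thus $C^\tp C=r^2I$, that is, $C=rO_t$ with $O_t$ orthogonal. Then $\psi_t$ is Gaussian with mean $h$ and covariance $I$, and Eq.~(\ref{C1}) forces $h=0$. This closes the induction and proves (a) and (b).

For (c), we use Pinsker's inequality, $\|p-q\|_1^2\le2D(p\|q)$. By Eq.~(\ref{deficit}), $p_j$ is within $o(1)$ in $L^1$ of its own $q_f$ and $q_g$. Hence the density $\pi_j^t(x,y)$ of $(\psi_{t-1},\psi_t)$ under $p_j$ is within $o(1)$ of a density of the forward form $\rho(x)G_\sigma(y-f(x))$. It is also within $o(1)$ of one of the backward form $\nu(y)G_\sigma(x-g(y))$.

A density of the forward form changes by at most $|h|/\sigma$ in $L^1$ when $y$ is shifted by $h$, and the same is true of the backward form and $x$. The sequence $\pi_j^t$ is therefore equicontinuous under translations. It is also tight, by Eq.~(\ref{C1}). The Kolmogorov-Riesz theorem \cite{kr} states that a bounded sequence with these two properties is relatively compact in $L^1$. So any subsequence has a further subsequence along which $\pi_j^t\to\pi^t$ for every $t$.

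Both forms survive the limit. Indeed, along a subsequence the sections at almost every fixed $x$ converge in $L^1(dy)$, and a nonzero $L^1$ limit of multiples of translates of $G_\sigma$ is again such a multiple. The same holds with $x$ and $y$ exchanged. The limits $\pi^t$ have matching marginals, the first of which is $G_1$, and they obey Eq.~(\ref{C1}) by Fatou's lemma. The induction above then gives $\pi^t=G_1(x)G_\sigma(y-rO_tx)$.

Finally, $q_f$ and $p_O$ are Markov chains with the same initial density. Exchanging their transition kernels one at a time bounds $\|q_f-p_O\|_1$ by twice the sum of the $L^1$ distances between their consecutive-pair densities. This sum tends to zero, which proves (c).

Let us interpret the result. By Eq.~(\ref{chain}), the mean path that starts from $\psi_0$, which is also the most probable one, is
\begin{equation}
 \av{\psi_t\,|\,\psi_0}=r^t\,O_t\cdots O_1\,\psi_0 . \label{mean}
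\end{equation}
It obeys the superposition principle. The factor $r^t$ is the same for all states, and once it is divided out the evolution preserves inner products. An orthogonal matrix is a unitary matrix with real entries. If the components are paired into complex numbers and $f_t$ commutes with multiplication by $i$, then $O_t$ is a general complex unitary.

The backward term in Eq.~(\ref{C2}) is essential. Let $F$ be any nonlinear map that preserves $G_1$, such as a rotation in a fixed plane by an angle that depends on $|\psi|$. The chain $\psi_t=rF(\psi_{t-1})+\sigma\xi_t$ has the same caliber, mean square and forward error as Eq.~(\ref{chain}). Nonlinearity lowers the attainable caliber only when the past must be as predictable as the future.

We can now take up the question left open in Ref.~\cite{general}. Let $N=2N'$, split $\psi$ into halves $\psi'$ and $\psi''$, and put $z=(\psi'+i\psi'')/\sqrt2\in\mathbb C^{N'}$. For each unitary $U$, Result~\ref{R1} provides a maximum of the familiar exponential form,
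\begin{equation}
\begin{split}
 p&=\frac1Z\,e^{-\eta\mathcal A},\qquad \eta=\frac1{\sigma^2},\\
 \mathcal A&=\sigma^2|z_0|^2+\sum_{t=1}^T|z_t-rUz_{t-1}|^2 .
\end{split}\label{gibbs}
\end{equation}
Here $\eta$ is real and $Z$ is finite. Label the components of $z$ by sites $x$, and assign to a particle path $x_0,\dots,x_T$ the amplitude $\prod_tU(x_t,x_{t-1})$. Let $K(b,a)$ be the sum of the amplitudes of all paths from $a$ to $b$.

\begin{result}\label{R2}
In the distribution (\ref{gibbs}),
\begin{align}
 \av{z_T(b)\,z_0(a)^*}&=r^TK(b,a), \label{amp}\\
 \operatorname{Cov}\big(|z_T(b)|^2,|z_0(a)|^2\big)&=r^{2T}|K(b,a)|^2 . \label{born}
\end{align}
\end{result}

To see this, note that $K=U^T$ (the $T$th power), and that $z_T-r^TKz_0$ has zero mean and is independent of $z_0$. Since $\langle z_0z_0^\dagger\rangle=I$, Eq.~(\ref{amp}) follows. The variables are jointly Gaussian and all averages $\av{z_t(x)z_{t'}(x')}$ vanish, so Wick's theorem gives Eq.~(\ref{born}).

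As an example, take sites $x=0,\dots,N'-1$ with spacing $\ell$, any real potential $V$, and a time step $\epsilon$ such that $m\ell^2N'=2\pi\hbar\epsilon$. Consider Feynman's short-time kernel
\begin{equation}
 U(x,x')=\frac1{\sqrt{N'}}\,e^{\frac{i\epsilon}{\hbar}\left[\frac{m\ell^2(x-x')^2}{2\epsilon^2}-V(x')\right]} .
\end{equation}
Its kinetic phase is $\pi(x-x')^2/N'$. So $U$ is the discrete Fourier transform multiplied on both sides by diagonal phases, and it is exactly unitary (compare Ref.~\cite{tolar}). Equation~(\ref{amp}) becomes
\begin{equation}
 \int z_T(b)\,z_0(a)^*\,\frac{e^{-\eta\mathcal A}}Z\,dz
 =\Big(\frac r{\sqrt{N'}}\Big)^{T}\sum_{a\to b}e^{iA/\hbar}, \label{link}
\end{equation}
where the sum is over particle paths and $A$ is their discretized classical action.

Thus the two exponentials are related exactly, with no continuation to imaginary time. The real one weighs histories of the field, and the complex one weighs the particle paths in the expansion of its correlation. The multiplier $\eta$ is not $1/\hbar$; it fixes only the damping $r$. Representing quantum quantities by covariances of Gaussian fields is an established idea \cite{khrennikov}. What Result~\ref{R1} adds is that the Gaussian statistics and the unitary dynamics are both inferred.

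\section{Quantum wave equations from MaxCal}

All orthogonal evolutions have the same caliber, so more is needed to arrive at a definite equation. Let the field have $n$ real components at each site of a periodic cubic lattice of side $L$ and spacing $\epsilon$, so that $N=n(L/\epsilon)^3$. Each step lasts a time $\epsilon$. We will let $\epsilon\to0$, with $L/\epsilon$ an integer and
\begin{equation}
 T=\lfloor\tau/\epsilon\rfloor,\qquad r=e^{-\kappa\epsilon}.
\end{equation}
The numbers $n$ and $L$, the duration $\tau>0$ and the damping rate $\kappa>0$ are fixed and arbitrary.

The Fourier modes are $\hat\psi(k)=(\epsilon/L)^{3/2}\sum_xe^{-ik\cdot x}\psi(x)$, with $k\in k_L\mathbb Z^3$ and $k_L=2\pi/L$. We measure how fast a mode changes by
\begin{equation}
 w(k)=\frac{\frac1n\big\langle|\hat\psi_t(k)-\hat\psi_{t-1}(k)|^2\big\rangle-2(1-r)}{r\epsilon^2},
\end{equation}
averaged over $t$. The subtracted term is the value of the first one when there is only damping and noise. To constraints 1 and 2 we add:
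\begin{enumerate}
\setcounter{enumi}{2}
\item The rules are local and homogeneous. The value predicted at $x$ is a function, the same for all $x$ and $t$, of the values at the sites $x-\epsilon y$ with $y\in B=\{-d,\dots,d\}^3$. The same goes for the retrodicted value. The range $d\geq1$ is fixed and arbitrary.
\item The rates of change of the uniform mode and of the longest waves are known. As $\epsilon\to0$,
\begin{equation}
 w(0)\to m^2,\quad \frac13\sum_{j=1}^3w(k_Le_j)\to m^2+c^2k_L^2 . \label{C4}
\end{equation}
\end{enumerate}
Equation~(\ref{C4}) merely defines $m\geq0$ and $c>0$ from two given numbers, of which the second is the larger. We use units with $c=1$. That the time step equals the lattice spacing in these units will matter only for constructing a law that attains our bound.

Constraint 3 does not lower the maximum of $S$, since it allows $O_t=I$. By Result~\ref{R1}, at any maximum $f_t$ agrees almost everywhere with $rO_t$. A linear function that agrees almost everywhere with a function of some of its variables has zero coefficients for the others. Hence $O_t=O$ does not depend on $t$, and
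\begin{equation}
 (O\psi)(x)=\sum_{y\in B}C_y\,\psi(x-\epsilon y)
\end{equation}
with real $n\times n$ matrices $C_y$. For small $\epsilon$ these are blocks of $O$, so their operator norms are at most $1$. On the mode $k$, the evolution is the unitary matrix $\hat O(k)=\sum_yC_ye^{-i\epsilon k\cdot y}$. From Eq.~(\ref{chain}), the mean square increment of that mode is $2n-2r\operatorname{Re}\tr\hat O(k)$. Therefore
\begin{equation}
 w(k)=\frac{\|\hat O(k)-I\|_F^2}{n\epsilon^2}, \label{w}
\end{equation}
where $\|X\|_F^2=\tr X^\dagger X$.

Many such laws obey Eq.~(\ref{C4}), including non-relativistic ones. We break the tie by applying MaxCal once more, now to the changes of the field as seen with a finite spatial resolution. Fix any $k_{\max}\geq\sqrt2\,k_L$, and let $\mathcal K$ be the set of modes with $|k|\le k_{\max}$. These modes span a real space of dimension $N_{\mathcal K}=n|\mathcal K|$. Let $S_\Delta$ be the caliber of the sequence of increments $\psi_t-\psi_{t-1}$, $t=1,\dots,T$, projected on this space and written in orthonormal coordinates. We subtract a constant that is the same for all laws, and maximize
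\begin{equation}
 \Sigma=S_\Delta-\tfrac12N_{\mathcal K}T\ln(2\pi e\sigma^2).
\end{equation}

To state the outcome, put $\omega_k=\sqrt{m^2+|k|^2}$ and
\begin{equation}
 \Phi(u)=\frac12\ln\Big[1+\frac\tau{2\kappa}(\kappa^2+u)\Big].
\end{equation}
With the Pauli matrices $\sigma_x,\sigma_y,\sigma_z$ and the real matrix $J=i\sigma_y$, define
\begin{equation}
\begin{aligned}
 \Gamma_0&=J\otimes\sigma_x, & \Gamma_1&=\sigma_x\otimes I,\\
 \Gamma_2&=\sigma_z\otimes I, & \Gamma_3&=J\otimes J .
\end{aligned}
\end{equation}
These real $4\times4$ matrices anticommute. The first is antisymmetric with square $-I$, and the others are symmetric with square $I$. Hence
\begin{equation}
 H_D(k)=\sum_{j=1}^3k_j\Gamma_j+im\Gamma_0
\end{equation}
is the Dirac Hamiltonian in a Majorana representation. When $n$ is a multiple of $4$, the same symbols denote direct sums of $n/4$ copies.

\begin{result}\label{R3}
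Choose for each $\epsilon$ a maximum of $S$ under constraints 1--3, so that the family obeys constraint 4.

(a) As $\epsilon\to0$,
\begin{equation}
 \limsup\Sigma\le\Sigma_*\equiv n\sum_{k\in\mathcal K}\Phi(\omega_k^2).
\end{equation}
(b) A family with $\Sigma\to\Sigma_*$ exists if and only if $n$ is a multiple of $4$.

(c) For every such family there are orthogonal $n\times n$ matrices $R_\epsilon$ with
\begin{equation}
 R_\epsilon^\tp\,\hat O(k)^{\lfloor s/\epsilon\rfloor}R_\epsilon\to e^{-isH_D(k)}, \label{limit}
\end{equation}
uniformly for $0\le s\le\tau$. This holds for each $k\in k_L\mathbb Z^3$, whether or not it lies in $\mathcal K$.
\end{result}

The matrix $R_\epsilon$ is a change of basis for the components, the same at every site. We prove (a) in the first subsection below, where equality leads to the Klein-Gordon equation, and (b) and (c) in the second.

\subsection{Klein-Gordon equation}

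We first compute $\Sigma$ exactly. The space spanned by $\mathcal K$ is invariant under $O$. The projected field therefore obeys Eq.~(\ref{chain}), and its caliber is given by Eq.~(\ref{Smax}) with $N_{\mathcal K}$ in place of $N$.

The change of variables from the path to its initial value and its increments has unit Jacobian. So this caliber equals $S_\Delta$ plus the conditional entropy of $\psi_0$ given the increments. At fixed increments, varying $\psi_0$ shifts every $\psi_t$ by the same amount. By Eq.~(\ref{pO}), the conditional distribution of $\psi_0$ is then Gaussian with inverse covariance
\begin{equation}
 Q=I+\frac T{\sigma^2}(I-rO)^\tp(I-rO),
\end{equation}
restricted to that space. Its entropy is $\frac12N_{\mathcal K}\ln(2\pi e)-\frac12\ln\det Q$, so that $\Sigma=\frac12\ln\det Q$. Using the unitarity of $\hat O(k)$, this is
\begin{multline}
 \Sigma=\frac12\sum_{k\in\mathcal K}\ln\det\Big\{I+\frac T{\sigma^2}\Big[(1-r)^2I\\
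 +r\big(I-\hat O(k)\big)^\dagger\big(I-\hat O(k)\big)\Big]\Big\}. \label{Sigma}
\end{multline}

We now expand in $\epsilon$, as is done for quantum walks \cite{farrelly}. Define the real matrices
\begin{equation}
 M^\epsilon=\frac{\hat O(0)-I}\epsilon,\qquad \alpha_j^\epsilon=\sum_{y\in B}y_jC_y .
\end{equation}
Since $\|C_y\|\le1$, Taylor's formula gives
\begin{equation}
 \hat O(k)=I+\epsilon\,(M^\epsilon-ik\cdot\alpha^\epsilon)+\mathcal O(\epsilon^2|k|^2), \label{taylor}
\end{equation}
with a constant that depends only on $B$. The $\alpha_j^\epsilon$ are bounded, and so is $M^\epsilon$, by Eqs.~(\ref{C4}) and (\ref{w}). Hence every sequence $\epsilon\to0$ has a subsequence along which $(M^\epsilon,\alpha^\epsilon)$ converges to some $(M,\alpha)$. Along it,
\begin{equation}
 \frac{\hat O(k)-I}\epsilon\to-iH(k),\qquad H(k)=k\cdot\alpha+iM .
\end{equation}
Because $\hat O(k)$ is unitary, $H(k)$ is Hermitian. Thus $M$ is antisymmetric, each $\alpha_j$ is symmetric, and $\tr M\alpha_j=0$. Constraint 4 now reads
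\begin{equation}
 \frac1n\tr H(k)^2=m^2+k\cdot Wk,\qquad \tr W=3, \label{trace}
\end{equation}
where $W_{ij}=\frac1n\tr\alpha_i\alpha_j$ is positive semidefinite. Since $T\epsilon^2/\sigma^2\to\tau/2\kappa$ and $(1-r)/\epsilon\to\kappa$, Eq.~(\ref{Sigma}) gives
\begin{equation}
 \Sigma\to\Sigma_0(M,\alpha)\equiv\sum_{k\in\mathcal K}\tr\Phi\big(H(k)^2\big). \label{Sigma0}
\end{equation}

By Eq.~(\ref{trace}), for $k\in\mathcal K$ both $\omega_k^2$ and the eigenvalues of $H(k)^2$ lie in $[0,u_{\max}]$, where $u_{\max}=n(m^2+3k_{\max}^2)$. On this interval $\Phi''\le-\mu$, with $\mu=-\Phi''(u_{\max})>0$. Therefore
\begin{equation}
 \Phi(u)\le\Phi(\omega_k^2)+\Phi'(\omega_k^2)(u-\omega_k^2)-\frac\mu2(u-\omega_k^2)^2 .
\end{equation}
We sum this over the eigenvalues $u$ of $H(k)^2$ and over $k\in\mathcal K$. The linear terms add up to
\begin{equation}
 n\sum_{k\in\mathcal K}\Phi'(\omega_k^2)\;k\cdot(W-I)k .
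\end{equation}
The set $\mathcal K$ is invariant under permutations and sign changes of the coordinates, so $\sum_k\Phi'(\omega_k^2)k_ik_j$ is proportional to $\delta_{ij}$. Since $\tr(W-I)=0$, the linear terms cancel. We are left with
\begin{equation}
 \Sigma_0(M,\alpha)\le\Sigma_*-\frac\mu2\sum_{k\in\mathcal K}\big\|H(k)^2-\omega_k^2I\big\|_F^2 . \label{gap}
\end{equation}
This holds at every limit point, which proves (a).

By Eqs.~(\ref{Sigma0}) and (\ref{gap}), $\Sigma_0=\Sigma_*$ if and only if
\begin{equation}
 H(k)^2=(m^2+|k|^2)\,I \label{shell}
\end{equation}
for all $k\in\mathcal K$. Both sides are polynomials of degree at most two in $k$. Such a polynomial is determined by its values at $0$, $\pm k_Le_j$ and $k_L(e_i+e_j)$ with $i\neq j$, and these points belong to $\mathcal K$. So Eq.~(\ref{shell}) then holds for every $k$.

Let $\phi$ be the limit, taken mode by mode, of the mean field (\ref{mean}) at time $s=t\epsilon$, with the damping $e^{-\kappa s}$ divided out. It satisfies $i\partial_s\hat\phi=H(k)\hat\phi$, as we verify in the next subsection. Applying this twice, we find that each of its components obeys
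\begin{equation}
 (\partial_s^2-\nabla^2+m^2)\,\phi=0 .
\end{equation}
The constraints fix only the mean of the squared frequencies over components and directions. As in the familiar maximization of a determinant at fixed trace, the entropy is largest when the quantities being averaged are all equal. That equality is the relativistic dispersion relation, and Eq.~(\ref{gap}) is a lower bound on the caliber lost by departing from it.

\subsection{Dirac equation}

Comparing coefficients in Eq.~(\ref{shell}), we see that $\Sigma_0=\Sigma_*$ is equivalent to
\begin{equation}
 \{\alpha_i,\alpha_j\}=2\delta_{ij}I,\quad \{\alpha_j,M\}=0,\quad M^2=-m^2I . \label{clifford}
\end{equation}
These are Dirac's relations, obtained here as the conditions for a maximum.

We use two facts from the classification of real Clifford algebras \cite{lawson}. The algebra with four anticommuting generators of squares $1,1,1,-1$ is that of the real $4\times4$ matrices. The algebra with three anticommuting generators of square $1$ is that of the complex $2\times2$ matrices. In both cases, every finite-dimensional real representation is a direct sum of copies of a single representation of real dimension $4$.

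The first fact applies to $(\alpha_j,M/m)$ when $m>0$, and the second to the $\alpha_j$ when $m=0$, in which case $M=0$. So Eq.~(\ref{clifford}) forces $n$ to be a multiple of $4$. It also gives an invertible real matrix $X$ with $\alpha_jX=X\Gamma_j$ and $MX=mX\Gamma_0$. In both representations the generators are orthogonal matrices, so $X^\tp X$ commutes with the generators $\Gamma$. The matrix $R=X(X^\tp X)^{-1/2}$ is then orthogonal, and
\begin{equation}
 R^\tp\alpha_jR=\Gamma_j,\qquad R^\tp MR=m\Gamma_0 . \label{orbit}
\end{equation}

Conversely, let $n$ be a multiple of $4$. We take a product walk of the kind used in Refs.~\cite{birula,mlodinow},
\begin{equation}
 \hat O(k)=e^{\epsilon m\Gamma_0}\,e^{-i\epsilon k_1\Gamma_1}e^{-i\epsilon k_2\Gamma_2}e^{-i\epsilon k_3\Gamma_3}.
\end{equation}
It is unitary, and
\begin{equation}
 e^{-i\epsilon k_j\Gamma_j}=\frac{I+\Gamma_j}2\,e^{-i\epsilon k_j}+\frac{I-\Gamma_j}2\,e^{i\epsilon k_j}.
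\end{equation}
Its coefficients $C_y$ are therefore real and vanish unless $y\in\{-1,1\}^3$, so both $rO$ and $rO^\tp$ obey constraint 3. It has $M^\epsilon\to m\Gamma_0$ and $\alpha_j^\epsilon\to\Gamma_j$. Hence it obeys constraint 4 and has $\Sigma\to\Sigma_*$. This proves (b).

Finally, take any family with $\Sigma\to\Sigma_*$. Every limit point of the bounded family $(M^\epsilon,\alpha^\epsilon)$ lies in the compact set described by Eq.~(\ref{orbit}). Its distance to that set thus tends to zero. Let $R_\epsilon$ correspond to a nearest point. By Eq.~(\ref{taylor}), for each fixed $k$,
\begin{equation}
 \big\|R_\epsilon^\tp\hat O(k)R_\epsilon-e^{-i\epsilon H_D(k)}\big\|=o(\epsilon).
\end{equation}
For unitary matrices, $\|U_1^t-U_2^t\|\le t\|U_1-U_2\|$. Taking $t=\lfloor s/\epsilon\rfloor\le\tau/\epsilon$ gives Eq.~(\ref{limit}) and completes the proof of Result~\ref{R3}.

In the basis given by $R_\epsilon$, Eqs.~(\ref{mean}) and (\ref{limit}) show that the limiting mean field obeys
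\begin{equation}
 \partial_s\phi=-\sum_{j=1}^3\Gamma_j\partial_j\phi+m\Gamma_0\phi .
\end{equation}
With $\gamma^0=i\Gamma_0$ and $\gamma^j=\gamma^0\Gamma_j$, this is
\begin{equation}
 (i\gamma^\mu\partial_\mu-m)\,\phi=0 .
\end{equation}
For $n=4$ the field is a Majorana spinor. For $n=8$ its two blocks are the real and imaginary parts of a complex Dirac spinor $\Psi$, and we have the Euler-Lagrange equation of $\bar\Psi(i\gamma^\mu\partial_\mu-m)\Psi$.

Our constraints treat the three lattice axes alike, but they allow laws that do not, and they say nothing about how the components transform under rotations or boosts. The spinor transformation law and Lorentz invariance appear as symmetries of the optimal equation.

\subsection{Schr\"odinger equation}

Let $m>0$ and $n=4$, and put $\mathcal J(k)=-iH_D(k)/\omega_k$. By Eq.~(\ref{shell}), $\mathcal J^2=-I$. Also $\mathcal J(-k)=\mathcal J(k)^*$, so $\mathcal J$ maps real fields to real fields. The maximization has thus supplied an imaginary unit that commutes with the evolution,
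\begin{equation}
 e^{-isH_D(k)}=\cos(\omega_ks)\,I+\sin(\omega_ks)\,\mathcal J(k).
\end{equation}
The anticommutation relations give
\begin{equation}
 \|\mathcal J(k)-\Gamma_0\|^2=2-\frac{2m}{\omega_k}\le\frac{|k|^2}{m^2}.
\end{equation}
Moreover, $\Omega_k=m+|k|^2/2m$ differs from $\omega_k$ by at most $|k|^4/8m^3$. Replacing first $\mathcal J$ by $\Gamma_0$ and then $\omega_k$ by $\Omega_k$, we get
\begin{equation}
 \big\|e^{-isH_D(k)}-e^{s\Omega_k\Gamma_0}\big\|\le\frac{|k|}m+\frac{s|k|^4}{8m^3}. \label{nr}
\end{equation}
Now regard $\mathbb R^4$ as $\mathbb C^2$, with $-\Gamma_0$ acting as multiplication by $i$. Up to the relative error (\ref{nr}) in each mode, the field $\chi=e^{-ms\Gamma_0}\phi$ is the solution of
\begin{equation}
 i\,\partial_s\chi=-\frac1{2m}\nabla^2\chi
\end{equation}
with the same initial value. This is the free Schr\"odinger equation for two spin states, in units with $\hbar=1$.

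This also bears on inertia, which Ref.~\cite{general} associates with a Lagrange multiplier. Here $m$ entered only as the root mean square frequency of a uniform field, that is, as a rest energy. That alone implies nothing about inertia. For example, the law
\begin{equation}
 \hat O(k)=e^{\epsilon m\Gamma_0}\,e^{-i\epsilon(k_1+k_2+k_3)}
\end{equation}
satisfies all four constraints and has $S=S_{\max}$. Its frequencies are $k_1+k_2+k_3\pm m$, so the velocity of a wave packet does not respond to its momentum at all. By Eq.~(\ref{gap}), this law has $\Sigma_0<\Sigma_*$. At the maximum, a packet of positive frequency has velocity $v=k/\omega_k$, or
\begin{equation}
 k=\frac{mv}{\sqrt{1-|v|^2}} .
\end{equation}
It is the maximization, therefore, that makes the rest energy equal to the inertial mass.

\section{Conclusion}

We have determined all maxima of the caliber for a field of bounded mean square that is predictable in both directions of time. Their mean evolution is linear and, apart from a scalar damping, unitary, and distributions of nearly maximal caliber are close to them. They are normalized probability distributions in real time. Feynman's sum over paths and its squared modulus are correlations within them [Eqs.~(\ref{amp}), (\ref{born}) and (\ref{link})], which provides an exact connection of the kind asked for in Ref.~\cite{general}.

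For local and homogeneous rules, the caliber of the increments has an upper bound in the continuum limit that only the Dirac equation attains. The Klein-Gordon equation is the condition for equality, and the free Schr\"odinger equation is its low-momentum limit. The constraints used for this contain no Minkowski metric, no Dirac matrices and no complex structure on the field.

Several things remain as inputs. They are the Euclidean norm in which sizes and errors are measured, the three-dimensional lattice, locality and homogeneity, and the values of $m$ and $c$. Using $S_\Delta$ to choose among the maxima of $S$ is a second application of the principle, and does not follow from the first. Part (c) of Result~\ref{R1} gives no rate and is not claimed to be uniform in $N$. External potentials are allowed by Result~\ref{R1}, but Result~\ref{R3} concerns free fields only. We have derived wave equations and transition amplitudes, and have not derived a theory of measurement or the statistics of identical particles.

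A natural next step is to drop homogeneity and let the constraints vary from point to point. We do not know whether the same maximization then selects the coupling of the Dirac field to gauge fields and to a curved metric.

\end{document}
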